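\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\RST}{\mathsf{RST}}
\newcommand{\Ys}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\new}{new}

\begin{document}

\title{Path Swapping and Skorokhod Embedding for General Markov Processes}
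\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{monotonicity principle} of Beiglb\"ock, Cox and Huesmann states that an optimal Skorokhod embedding is carried by a set of paths without stop-go pairs. They proved it for Brownian motion, and for continuous Feller processes under a compactness assumption.

We prove it for every c\`adl\`ag strong Markov process on a Polish space, all initial and target laws, and every Borel cost that is bounded from above. The bound is not needed if some embedding has a $\sigma$-finite Green measure. A Feller chain shows that the principle can fail when both conditions are dropped. For costs bounded from above we also prove a converse, again for all processes and laws: a minimal embedding is optimal if and only if no finite sequence of stop-go swaps lowers its cost.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Markov process with initial law $\lambda$, and let $\mu$ be another probability on its state space. A finite stopping time $\tau$ with $X_\tau\sim\mu$ is an \emph{embedding} of $\mu$. The Skorokhod embedding problem asks for an embedding that wastes no time:
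\begin{align}\label{SEP}\tag{SEP}
X_\tau\sim\mu,\qquad \tau\text{ is minimal}.
\end{align}
Here \emph{minimal} means that no other embedding $\tau'$ satisfies $\tau'\le\tau$. See \cite{Ob04} for a survey.

Beiglb\"ock, Cox and Huesmann \cite{BCH} discovered that a solution of \eqref{SEP} which optimizes a path functional obeys a geometric rule, the monotonicity principle, and they derived the classical optimal embeddings from it. They treat Brownian motion, and continuous Feller processes that satisfy their Assumption~7.1. In \cite[Section~1.4]{BCH} they ask for an extension to processes with jumps. They also conjecture that allowing finitely many swaps of paths leads to a condition that is necessary and sufficient for optimality.

We address both questions for arbitrary c\`adl\`ag strong Markov processes, with no assumption on $\lambda$ and $\mu$.

\subsection{A motivating example --- an embedding with a detour}

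The principle is proved by cutting the future off some paths and attaching it to others. The modified stopping time embeds the same law, but it must also be minimal. For Brownian motion and a centered target with finite variance, minimality just says that $\E[\tau]<\infty$, and this is preserved.

In general no such criterion is available. Let $B$ be a Brownian motion started at $0$, and let $\rho$ be its first return to $0$ after a visit to $1$. Put $R=1+\max_{t\le\rho}|B_t|$ and $\tau=\inf\{t:|B_t|=R\}$. Since $|B_t|<|B_\tau|$ for all $t<\tau$, this stopping time is minimal. Yet it begins with a round trip from $0$ to $0$. The law of $B_\tau$ is not integrable, so every embedding of it has infinite expected local time at every point, and the detour cannot be detected by taking expectations.

In such situations a swap of paths can destroy minimality (Section~\ref{sec:counter}). Our main task is to show that minimality can always be restored by a change of arbitrarily small probability.

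\subsection{The optimization problem}

Let $E$ be a Polish space and $\Omega$ the space of c\`adl\`ag paths in $E$, with canonical process $X$ and canonical filtration $(\F_t)$. We fix a Borel family of laws $(\P_x)_{x\in E}$ with $\P_x(X_0=x)=1$, under which $X$ is strong Markov with respect to $(\F_{t+})$. Nothing else is assumed about the process.

Stopping times may use additional randomization. A \emph{basis} is a probability space with a right-continuous filtration $(\G_t)$ and an adapted copy of $X$ that is strong Markov with respect to $(\G_t)$, with the same transition laws. In the definition of minimality, $\tau'$ may live on any basis that carries a copy of $(X,\tau)$. This is the notion used in \cite[Section~7.1]{BCH}; see Lemma~\ref{lem:loops}.

Let $S$ be the set of \emph{stopped paths}, that is, of c\`adl\`ag functions $f:[0,t]\to E$ with $t\in\R_+$. We write $|f|=t$ for the length of $f$ and $e(f)=f(t)$ for its endpoint. The path of $X$ up to time $t$ is denoted by $X_{[0,t]}$. Given a Borel function $\gamma:S\to\R$, we consider
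\begin{align}\label{Opt}\tag{OptSEP}
P_\gamma=\inf\big\{\E[\gamma(X_{[0,\tau]})]:\tau\text{ solves \eqref{SEP}}\big\}.
\end{align}
As in \cite{BCH}, the problem is \emph{well posed} if all these expectations exist in $(-\infty,\infty]$ and one of them is finite. The \emph{Green measure} of $\tau$ is
\[
G_\tau(C)=\E\Big[\int_0^\tau\1_C(X_t)\,dt\Big].
\]

\subsection{Geometry of optimizers --- the monotonicity principle and its converse}

If $h$ starts at $e(f)$, then $f\oplus h$ denotes the path $f$ followed by $h$. For $\Gamma\subseteq S$, let $\Gamma^<$ be the set of strict initial segments of paths in $\Gamma$.

\begin{definition}[cf.\ \cite{BCH}]\label{def:SG}
Two paths $f,g\in S$ with $e(f)=e(g)=x$ form a \emph{stop-go pair} $(f,g)$ if
\begin{align}\label{eq:SG}
\E_x[\gamma(f\oplus X_{[0,\sigma]})]+\gamma(g)\ >\ \gamma(f)+\E_x[\gamma(g\oplus X_{[0,\sigma]})]
\end{align}
for every $(\F_{t+})$-stopping time $\sigma$ with $\P_x(0<\sigma<\infty)=1$ for which both expectations exist and the first is finite. A set $\Gamma\subseteq S$ is \emph{$\gamma$-monotone} if $\Gamma^<\times\Gamma$ contains no stop-go pair.
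\end{definition}

\begin{theorem}[Monotonicity Principle]\label{thm:main}
Suppose that \eqref{Opt} is well posed and that $\tau$ is an optimizer. Assume at least one of the following.
\begin{itemize}
\item[(A)] $\gamma$ is bounded from above or, more generally, the variables $\gamma^+(X_{[0,\tau']})$, where $\tau'$ solves \eqref{SEP}, are uniformly integrable.
\item[(B)] Some embedding of $\mu$ has a $\sigma$-finite Green measure.
\end{itemize}
Then there is a $\gamma$-monotone Borel set $\Gamma\subseteq S$ with $X_{[0,\tau]}\in\Gamma$ a.s.
\end{theorem}

Condition (A) with a bounded cost places no restriction on $X$, $\lambda$ or $\mu$. For Brownian motion it covers, for instance, the Cauchy law. Condition (B) places no restriction on $\gamma$. It holds if some embedding has finite mean. It also holds if the process is transient in the sense that $G_\infty$ is $\sigma$-finite. The proof gives more than is stated: $\Gamma$ satisfies an inequality for cyclic exchanges among any finite number of paths (Theorem~\ref{thm:cyclic}).

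Our second result is a converse. A \emph{stop-go swap} stops a family of running paths and attaches their futures to a family of stopped paths with the same endpoints. The precise formulation is Definition~\ref{def:swap}.

\begin{theorem}\label{thm:converse}
Assume \textup{(A)} and let $\tau$ solve \eqref{SEP}. Then $P_\gamma$ is the infimum of the costs of the embeddings obtained from $\tau$ by finitely many stop-go swaps. In particular, $\tau$ is optimal if and only if no finite sequence of stop-go swaps lowers its cost.
\end{theorem}

One would like to have Theorem~\ref{thm:main} with neither (A) nor (B). That statement is false.

\begin{theorem}\label{thm:sharp}
There are a Feller chain on a countable compact space, laws $\lambda,\mu$ and a Borel cost $\gamma\ge-1$ such that \eqref{Opt} is well posed and has an optimizer that is carried by no $\gamma$-monotone set.
\end{theorem}

\subsection{Limits of the results}

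The process in Theorem~\ref{thm:sharp} has jumps. We do not know whether the principle holds for Brownian motion when (A) and (B) both fail. Theorem~\ref{thm:converse} reads the conjecture of \cite{BCH} as a statement about swaps performed one after another, and it is not a condition on the support alone. A single cyclic exchange at a common point does not suffice (Section~\ref{sec:onecycle}). We do not study the existence of optimizers.

\subsection{Background}

Theorem~\ref{thm:main} should be compared with \cite[Theorems~1.3 and 7.4]{BCH}; see also Remark~\ref{rem:compare}. For Brownian motion, a proof by duality is given in \cite{GTT} and a version with several marginals in \cite{BCH2}. Beiglb\"ock, Nutz and Stebegg \cite{BNS} characterize the optimal embeddings in one-dimensional Brownian motion by the contact set of a dual optimizer, under an integrability condition. They also show that without such a condition the support need not determine optimality. For general Markov processes, results of this kind have been obtained for specific costs, notably by Rost \cite{Ro76} and by Gassiat, Oberhauser and Zou \cite{GOZ}.

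Minimality was introduced by Monroe \cite{Mo72}. It is characterized for Brownian motion and integrable laws in \cite{CH06,Co08}. Its link with least occupation measures appears in \cite{BaCh76} for Markov chains and in \cite{CK14} for Brownian motion.

Several of our tools are borrowed. Path swapping goes back to Rost \cite{Ro76} and Hobson \cite{Ho11}. The division of the proof into an improvement step and a null-set step is that of \cite{BCH}, and the use of Kellerer's theorem \cite{Ke84} in the latter follows \cite{BGMS}. Proposition~\ref{prop:fill} is a variant of Rost's filling scheme \cite{Ro71}. The iteration in Section~\ref{sec:swaps} is in the spirit of allocation procedures such as that of \cite{HHP}.

\subsection{Outline of the article}

Section~\ref{sec:prelim} describes stopping times as measures on $S$. In Section~\ref{sec:swaps} we show that swaps lead from any embedding to any minimal one. In Section~\ref{sec:dense} we show that swaps do not lead out of the closure of the minimal embeddings. These two facts give Theorems~\ref{thm:main} and \ref{thm:converse} in Section~\ref{sec:mp}. Section~\ref{sec:counter} contains the counterexamples.

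\subsection{Frequently used notation}
\begin{itemize}
\item $\nu(F)$ is the integral of $F$, $\nu|_C$ the restriction of $\nu$ to $C$, and $e(\nu)$ the image of $\nu$ under $e$.
\item $\|\cdot\|$ is the total variation norm. \emph{All limits of measures are taken in this norm.}
\item $\Law(Z;C)$ is the measure $\P(Z\in\cdot\,,\,C)$.
\item $X_{[\rho,\tau]}$ is the path $t\mapsto X_{\rho+t}$, $0\le t\le\tau-\rho$.
\item $\P^f$ is the law of $f\oplus X$ under $\P_{e(f)}$.
\item For a measure $\beta$ on paths that start at $e(f)$, $f\oplus\beta$ is its image under $h\mapsto f\oplus h$. For a kernel $(\beta_f)$ we put $\nu\oplus\beta=\int f\oplus\beta_f\,\nu(df)$.
\end{itemize}

\section{Preliminaries on stopping times}\label{sec:prelim}

We identify $S$ with the Borel set of pairs $(\omega,t)\in\Omega\times\R_+$ such that $\omega$ is constant on $[t,\infty)$. The \emph{canonical basis} is $(0,1)\times\Omega$, with the product of Lebesgue measure and $\P_\lambda$, and with the right-continuous version of the filtration $\mathcal B((0,1))\otimes\F_t$. We add further uniform variables in the same way when needed.

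\subsection{Randomized stopping times}

For a finite measure $\nu$ on $S$ put
\[
\nu K=\int\P^f\,\nu(df),\qquad \hat\nu=\int\P^f\otimes\delta_{|f|}\,\nu(df).
\]
The map $(\omega,t)\mapsto\omega_{[0,t]}$ sends $\hat\nu$ back to $\nu$. The next lemma is a version of a standard fact, cf.\ \cite[Theorem~3.8]{BCH}. Increasing processes have the value $0$ at time $0-$.

\begin{lemma}\label{lem:A}
If $\nu K\ll\P_\lambda$, there is an increasing, right-continuous, $(\F_{t+})$-adapted process $A^\nu$ with $\hat\nu(d\omega,dt)=\P_\lambda(d\omega)\,dA^\nu_t(\omega)$.
\end{lemma}

\begin{proof}
Disintegration gives such a process $A$, except for adaptedness. Let $Z$ be bounded and Borel on $\Omega$, and put $Z_t(\omega)=\P^{\omega_{[0,t]}}(Z)$. This is a version of $\E_\lambda[Z\mid\F_t]$. By the Markov property, $\P^f(Z)=\P^f(Z_t)$ whenever $|f|\le t$. Hence
\[
\E_\lambda[ZA_t]=\E_\lambda[Z_tA_t]=\E_\lambda\big[Z\,\E_\lambda[A_t\mid\F_t]\big].
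\]
So $A_t$ has an $\F_t$-measurable version $A'_t\ge0$. Take $A^\nu_t=\inf_{q>t}\sup_{q'\le q}A'_{q'}$, with $q,q'$ rational.
\end{proof}

The \emph{quantile time} of an adapted, increasing, right-continuous process $A$ is the stopping time $\inf\{t:A_t(\omega)\ge u\}$ on the canonical basis. Its conditional distribution function given $X$ is $A\wedge1$.

\begin{definition}
$\RST(\lambda)$ is the set of probabilities $\xi$ on $S$ with $\xi K=\P_\lambda$, and $\RST(\lambda,\mu)$ is the subset on which $e(\xi)=\mu$. An element of $\RST(\delta_x)$ is a \emph{rule from $x$}. The \emph{trivial rule} stops at once, and a rule is \emph{positive} if it is carried by paths of positive length.
\end{definition}

If $\tau$ is a finite stopping time on some basis, the law $\xi$ of $X_{[0,\tau]}$ belongs to $\RST(\lambda)$, and $(X,\tau)\sim\hat\xi$. This is the strong Markov property. Conversely, every $\xi\in\RST(\lambda)$ arises in this way from the quantile time $\tau_\xi$ of $A^\xi$. We therefore pass freely between stopping times and these measures. Note that
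\begin{align}\label{eq:glue}
(f\oplus\beta)K=\P^f\qquad\text{for every rule $\beta$ from $e(f)$}.
\end{align}

\begin{lemma}\label{lem:piece}
Let $\rho,\tau$ be stopping times on a basis, and let $C\in\G_\rho$ be an event on which $\rho\le\tau<\infty$. Let $V$ be $X_{[0,\rho]}$ or $X_\rho$. Given $C$ and $V$, the conditional law of $X_{[\rho,\tau]}$ is a.s.\ a rule from $X_\rho$.
\end{lemma}

\begin{proof}
On $C$, the process $X_{\rho+\cdot}$ has law $\P^{X_{[\rho,\tau]}}$ given $\G_\tau$, and it has law $\P_{X_\rho}$ given $\G_\rho$. Condition both statements on $V$.
\end{proof}

\subsection{Minimality and loops}

For $\xi,\xi'\in\RST(\lambda)$ write $\xi'\preceq\xi$ if $A^{\xi'}\ge A^\xi$ a.s., or equivalently if $\tau_{\xi'}\le\tau_\xi$ a.s. Suppose that $\nu\oplus\beta\le\xi$, where each $\beta_f$ is a rule from $e(f)$. By \emph{pruning} we mean passing to
\[
\xi'=\xi-\nu\oplus\beta+\nu .
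\]
By \eqref{eq:glue}, $\xi'\in\RST(\lambda)$ and $\xi'\preceq\xi$. If $\nu\ne0$ and the rules are positive, then $\xi'\neq\xi$, because the integral of $\exp(-|f|)$ increases.

A \emph{loop in $\xi$} is a pair $(\nu,\beta)$ with $\nu\ne0$, positive rules $\beta_f$, and
\[
\nu\oplus\beta\le\xi,\qquad e(\nu\oplus\beta)=e(\nu).
\]

\begin{lemma}\label{lem:loops}
For $\xi\in\RST(\lambda,\mu)$ the following are equivalent:
\begin{enumerate}
\item $\xi$ is minimal;
\item no other element $\xi'$ of $\RST(\lambda,\mu)$ satisfies $\xi'\preceq\xi$;
\item there is no loop in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Quantile times show that (1) implies (2), and pruning shows that (2) implies (3). Suppose that (1) fails, with $\tau'\le\tau$. Put $\nu=\Law(X_{[0,\tau']};\tau'<\tau)$. By Lemma~\ref{lem:piece}, $\Law(X_{[0,\tau]};\tau'<\tau)=\nu\oplus\beta$ with positive rules. Both measures have the endpoint law $\mu-\Law(X_\tau;\tau'=\tau)$, so $(\nu,\beta)$ is a loop.
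\end{proof}

We write $\M$ for the set of minimal elements of $\RST(\lambda,\mu)$, and $\overline\M$ for its closure.

\subsection{Going paths}

Fix $\xi\in\RST(\lambda)$ and let $\tau=\tau_\xi$. For $f\in S$ consider
\[
\tau^f(u,\omega)=\tau(u,f\oplus\omega)-|f|
\]
on the canonical basis with initial law $\delta_{e(f)}$. Its positive part is a stopping time. Let $s(f)$ be the probability that $\tau^f>0$. If $s(f)>0$, put
\[
\xi^f=s(f)^{-1}\Law(X_{[0,\tau^f]};0<\tau^f<\infty),
\]
and otherwise put $\xi^f=0$. Let $S^\xi$ be the Borel set on which $\xi^f$ has mass one. For $f\in S^\xi$, Lemma~\ref{lem:piece} with $\rho=0$ shows that $\xi^f$ is a positive rule from $e(f)$. It describes how $\xi$ continues after $f$.

Let $\rho$ be a stopping time that depends only on $X$ and on a second, independent uniform variable. Put $\nu_\rho=\Law(X_{[0,\rho]};\rho<\infty)$. The strong Markov property at $\rho$ gives
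\begin{align}\label{eq:cont}
\Law(X_{[0,\rho]};\rho<\tau)=s\,\nu_\rho,\qquad
\int f\oplus\xi^f\;s(f)\,\nu_\rho(df)=\Law(X_{[0,\tau]};\rho<\tau)\le\xi .
\end{align}
We call $F\subseteq S$ \emph{$\xi$-evanescent} if, outside a null set of the canonical basis, $X_{[0,t]}\notin F$ for all $t<\tau$.

\begin{lemma}\label{lem:evan}
The following sets are $\xi$-evanescent:
\begin{enumerate}
\item $S\setminus S^\xi$;
\item $\{f:(f\oplus\xi^f)(c)=\infty\}$, for Borel $c\ge0$ with $\xi(c)<\infty$;
\item $\{f:\P^f(N)>0\}$, for a $\P_\lambda$-null Borel set $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be Borel. Apply the optional section theorem \cite[IV.84]{DM} to the set $\{(\omega,t):\omega_{[0,t]}\in F,\ A^\xi_t(\omega)<1\}$. It shows that $F$ is $\xi$-evanescent provided $\P(X_{[0,\rho]}\in F,\ \rho<\tau)=0$ for all $(\F_{t+})$-stopping times $\rho$. For (1), this follows by comparing the total masses in \eqref{eq:cont}. For (2), integrate $c$ in \eqref{eq:cont}. For (3), use $\int\P^f(N)\,\nu_\rho(df)\le\P_\lambda(N)$.
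\end{proof}

We will use the following form of Kellerer's theorem.

\begin{theorem}\label{thm:Kellerer}
Let $W$ be an analytic subset of a product of $n\ge2$ standard Borel probability spaces. If $W$ is null for every coupling of the $n$ measures, then there are null sets $N_1,\dots,N_n$ such that every $z\in W$ satisfies $z_i\in N_i$ for some $i$.
\end{theorem}

For Borel $W$ this is \cite[Proposition~2.1]{BGMS}, which rests on \cite{Ke84}. The analytic case follows from the Borel case. Indeed, being null for all couplings is a $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ property by \cite[29.26]{Kechris}, so it passes to a Borel superset by the first reflection theorem \cite[35.10]{Kechris}.

The next result takes the place of \cite[Proposition~5.9]{BCH}.

\begin{proposition}\label{prop:dich}
Let $m$ be a finite measure on a standard Borel space $\Ys$. Let $W\subseteq(S^\xi)^p\times\Ys^{n-p}$ be Borel, where $0\le p\le n$ and $n\ge2$. Then at least one of the following holds.
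\begin{enumerate}
\item There are a $\xi$-evanescent set $F$ and an $m$-null set $N$ such that every point of $W$ has one of its first $p$ coordinates in $F$ or one of its other coordinates in $N$.
\item There is a finite measure $\pi\ne0$ on $W$ such that each of its first $p$ marginals $\nu$ satisfies $\int f\oplus\xi^f\,\nu(df)\le\xi$, and each of its other marginals is at most $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $m$ is a probability. Let $W'$ be the set of points
\[
\big((u_1,\omega^1),\dots,(u_p,\omega^p),y_{p+1},\dots,y_n\big)
\]
for which there are times $t_i<\tau(u_i,\omega^i)$ with $(\omega^1_{[0,t_1]},\dots,\omega^p_{[0,t_p]},y_{p+1},\dots,y_n)\in W$. This set is analytic.

Suppose that $W'$ is null for all couplings. Theorem~\ref{thm:Kellerer} provides null sets. Let $N$ be the union of those in $\Ys$, and $N'$ the union of those in the canonical basis. Then (1) holds, with $F$ the complement of $\{\omega_{[0,t]}:(u,\omega)\notin N',\ t<\tau(u,\omega)\}$.

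Otherwise some coupling charges $W'$. Restrict it to $W'$, and choose the times $t_i$ in a universally measurable way by the Jankov--von Neumann theorem. The image is a measure $\pi_0\ne0$ on $W$ whose last $n-p$ marginals are at most $m$. Its first marginals $\nu_1,\dots,\nu_p$ do not charge $\xi$-evanescent Borel sets. Hence $\nu_iK\ll\P_\lambda$ by Lemma~\ref{lem:evan}(3).

Let $\rho_i$ be the quantile time of $1-\exp(-A^{\nu_i})$, formed with a second uniform variable. The measure $d(1-\exp(-A^{\nu_i}))$ is equivalent to $dA^{\nu_i}$ and dominated by it. So $\nu_{\rho_i}=\varphi_i\nu_i$ with $0<\varphi_i\le1$. The measure
\[
\pi=\prod_{i\le p}s(f_i)\varphi_i(f_i)\cdot\pi_0
\]
is nonzero, and its $i$th marginal is at most $s\,\nu_{\rho_i}$ for $i\le p$. Now (2) follows from \eqref{eq:cont}.
\end{proof}

\section{Swapping paths}\label{sec:swaps}

\begin{definition}\label{def:swap}
Let $n\ge2$. Let $\pi$ be a finite measure on tuples $(f_1,\beta_1,\dots,f_n,\beta_n)$, where the paths $f_i$ have a common endpoint and the $\beta_i$ are rules from that point. With $f_{n+1}=f_1$, put
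\[
\old(\pi)=\int\sum_{i=1}^nf_i\oplus\beta_i\,d\pi,\qquad
\new(\pi)=\int\sum_{i=1}^nf_{i+1}\oplus\beta_i\,d\pi .
\]
If $\xi\in\RST(\lambda)$ and $\old(\pi)\le\xi$, we call $\xi'=\xi-\old(\pi)+\new(\pi)$ a \emph{swap} of $\xi$, of mass $\|\pi\|$. It is a \emph{stop-go swap} if $n=2$ and $\beta_2$ is always trivial.
\end{definition}

Thus a stop-go swap replaces $f\oplus\beta+\delta_g$ by $\delta_f+g\oplus\beta$. An \emph{additive functional} is a universally measurable function $a:S\to[0,\infty]$ with $a(f\oplus h)=a(f)+a(h)$. Examples are $\int_0^{|f|}v(f(t))\,dt$ for Borel $v\ge0$ and, for a Borel set $H\subseteq E$,
\[
a_H(f)=\begin{cases}\infty&\text{if $f(t)\in H$ for some $t<|f|$},\\0&\text{otherwise.}\end{cases}
\]
The measures $\old(\pi)$ and $\new(\pi)$ have the same endpoint law and the same integral for every additive functional. By \eqref{eq:glue} they also have the same image under $K$. Hence every swap satisfies
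\begin{align}\label{eq:inv}
\xi'\in\RST(\lambda),\qquad e(\xi')=e(\xi),\qquad \xi'(a)=\xi(a)\ \text{ for all additive $a$}.
\end{align}

\begin{theorem}\label{thm:connect}
Let $\xi\in\RST(\lambda,\mu)$ and $\eta\in\M$. There is a sequence $\xi=\xi_0,\xi_1,\dots$ converging to $\eta$ in which each term is a stop-go swap of the preceding one. The masses of these swaps add up to at most one.
\end{theorem}

\begin{proof}
The idea is to stop the paths that run past $\eta$ at the right moment, and to give their futures to paths that are stopped at a wrong moment.

\textbf{Step 1: labels.} Let $\sigma=\tau_\eta(u,\omega)$. We let each path carry the number $u$. That is, we consider the Markov process $\bar X_t=(U,X_t)$, where $U$ is constant in time, uniform, and independent of $X$. Section~\ref{sec:prelim} applies to $\bar X$. Its stopped paths are pairs $(u,f)$, and we put $e(u,f)=e(f)$ and $(u,f)\oplus h=(u,f\oplus h)$.

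Swaps of labelled paths are defined as before, and the labels need not match. Forgetting the labels turns a stop-go swap into a stop-go swap of the same mass. Let $\mathcal E$ be the set of randomized stopping times $\zeta$ of $\bar X$ with $e(\zeta)=\mu$. It is closed and stable under swaps. Define the Borel sets
\[
D=\{(u,f):\P^f(\sigma(u,\cdot)=|f|)=1\},\qquad L=\{(u,f):\P^f(\sigma(u,\cdot)<|f|)=1\}.
\]
Let $T$ be a finite stopping time on a basis for $\bar X$. Then $\sigma=\sigma(U,X)$ is a stopping time as well, and the events $\{\sigma=T\}$ and $\{\sigma<T\}$ belong to $\G_T$. The strong Markov property at $T$ therefore gives, up to null sets,
\[
\{\sigma=T\}=\{\bar X_{[0,T]}\in D\},\qquad\{\sigma<T\}=\{\bar X_{[0,T]}\in L\}.
\]
In particular, $\bar X_{[0,\sigma]}\in D$ a.s.

\textbf{Step 2: one swap.} Let $\zeta\in\mathcal E$ be represented by $T$, and put $\nu=\Law(\bar X_{[0,\sigma]};\sigma<T)$. This measure is carried by $D$ and has mass $\zeta(L)$. By Lemma~\ref{lem:piece}, $\zeta|_L=\nu\oplus\beta$ for a kernel of rules $\beta$. Since $\sigma$ and $T$ both embed $\mu$,
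\[
e(\nu)\le\Law(X_\sigma;\sigma\ne T)=\Law(X_T;\sigma\ne T)=e(\zeta|_{D^c}).
\]
So there is $\nu'\le\zeta|_{D^c}$ with $e(\nu')=e(\nu)$. Couple $\nu/2$ and $\nu'/2$ so that the two paths $f,g$ have the same endpoint. Attach the rule $\beta_f$ to $f$ and the trivial rule to $g$. The resulting measure $\pi$ satisfies
\[
\old(\pi)=\tfrac12(\zeta|_L+\nu')\le\zeta|_{D^c},\qquad \new(\pi)\ge\tfrac12\nu .
\]
It therefore defines a stop-go swap $\zeta'$ of $\zeta$, and
\begin{align}\label{eq:progress}
\|\pi\|=\tfrac12\zeta(L)\le\zeta'(D)-\zeta(D).
\end{align}

\textbf{Step 3: iteration.} Start from the product $\zeta_0$ of Lebesgue measure and $\xi$, and repeat Step~2. By \eqref{eq:progress}, $\sum_k\|\pi_k\|\le1$. As $\|\zeta_{k+1}-\zeta_k\|\le4\|\pi_k\|$, the sequence converges to some $\zeta_\infty\in\mathcal E$, and
\[
\zeta_\infty(L)=\lim_k2\|\pi_k\|=0 .
\]
A stopping time $T$ representing $\zeta_\infty$ is thus an embedding of $\mu$ with $T\le\sigma$. Since $\eta$ is minimal, $T=\sigma$ a.s. It remains to forget the labels.
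\end{proof}

\begin{corollary}\label{cor:least}
Let $\eta\in\M$ and $\xi\in\RST(\lambda,\mu)$.
\begin{enumerate}
\item $\eta(a)\le\xi(a)$ for every additive functional $a$.
\item If $\xi$ and $\eta$ have the same Green measure and it is $\sigma$-finite, then $\xi\in\M$.
\end{enumerate}
In particular, under \textup{(B)} every swap of a minimal embedding is minimal.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:connect} and \eqref{eq:inv}, $\eta(a\wedge M)=\lim_k\xi_k(a\wedge M)\le\xi(a)$ for all $M$. This gives (1).

For (2), choose $v>0$ integrable for the Green measure, and let $a(f)=\int_0^{|f|}v(f(t))\,dt$. Pruning a loop in $\xi$ would give an embedding $\xi'$ with $\xi'(a)<\xi(a)=\eta(a)$, contrary to (1).

Under (B), minimal embeddings have $\sigma$-finite Green measures by (1). The last claim follows from (2) and \eqref{eq:inv}.
\end{proof}

\section{Restoring minimality}\label{sec:dense}

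Without (B), the last claim of Corollary~\ref{cor:least} can fail. The following substitute holds with no assumption.

\begin{theorem}\label{thm:dense}
If $\xi\in\M$ and $\xi'$ is obtained from $\xi$ by finitely many swaps, then $\xi'\in\overline\M$.
\end{theorem}

The proof uses three propositions, which we state first. The first says that swaps are stable under perturbation, even if the embedded law changes.

\begin{proposition}\label{prop:stable}
Let $\xi_k\to\xi$ in $\RST(\lambda)$, and let $\xi'$ be a swap of $\xi$. Then there are swaps $\xi_k'$ of $\xi_k$ with $\xi'_k\to\xi'$.
\end{proposition}

The second provides a reference embedding. It stops as early as it can, and $H_k$ is the part of the target that is still unfilled at time $k$.

\begin{proposition}\label{prop:fill}
If $\RST(\lambda,\mu)\ne\emptyset$, there are an embedding $\sigma$ of $\mu$ and Borel sets $H_1,H_2,\ldots\subseteq E$ such that, for each $k$, the time $\sigma_k=\sigma\wedge k$ has the following properties.
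\begin{enumerate}
\item Almost surely, $X_t\notin H_k$ for all $t<\sigma_k$, and $X_\sigma\in H_k$ on $\{\sigma\ge k\}$.
\item $\sigma_k$ is a minimal embedding of the law $\mu_k$ of $X_{\sigma_k}$.
\end{enumerate}
\end{proposition}

Write $\eta$ and $\eta_k$ for the laws of $X_{[0,\sigma]}$ and $X_{[0,\sigma_k]}$. The third proposition says that any rearrangement of $\sigma_k$ can be completed to a minimal embedding of $\mu$.

\begin{proposition}\label{prop:complete}
Let $\zeta\in\RST(\lambda,\mu_k)$ satisfy $\zeta(a)=\eta_k(a)$ for all additive functionals $a$. Then there is $\zeta'\in\M$ with $\|\zeta'-\zeta\|\le2\,\P(\sigma>k)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mathcal O$ be the set of measures obtained from $\eta$ by finitely many swaps. By Theorem~\ref{thm:connect}, $\xi$ lies in the closure of $\mathcal O$. By Proposition~\ref{prop:stable} this closure is stable under swaps, so it contains $\xi'$. It is therefore enough to show that $\mathcal O\subseteq\overline\M$.

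Let $\eta'\in\mathcal O$. Since $\P(\sigma>k)\to0$, we have $\eta_k\to\eta$. Repeated use of Proposition~\ref{prop:stable} gives measures $\zeta_k\to\eta'$, where $\zeta_k$ is obtained from $\eta_k$ by finitely many swaps. By \eqref{eq:inv}, Proposition~\ref{prop:complete} applies to $\zeta_k$. Hence $\eta'\in\overline\M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}

Fix $\tilde\xi\in\RST(\lambda)$, and suppose that $\eps=\frac12\|\tilde\xi-\xi\|>0$.

\textbf{Step 1: an adapted coupling.} Write the largest measure below $\xi$ and $\tilde\xi$ as $\varphi\xi$, with $0\le\varphi\le1$. It has mass $1-\eps$. Put $A=A^{\tilde\xi}$ and $B=A^{\varphi\xi}$. Almost surely $dB\le dA$ and $A_\infty=1$. Hence $\Delta=1-B_\infty$ has mean $\eps$ and dominates $A-B$. Moreover, the process
\[
y_t=\frac{1-A_t}{1-B_t}\qquad(0/0=0,\quad y_{0-}=1)
\]
is a.s.\ decreasing and right-continuous. Let $\kappa(v,\omega)$ be the quantile time of $1-y$, regularized on a null set as in Lemma~\ref{lem:A}.

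Given $h\in S$, draw $Y\sim\P^h$ and independent uniform variables $v,w$. Put $T^\flat=|h|$ if $w\le\varphi(h)$, and $T^\flat=\infty$ otherwise. Define
\[
T=T^\flat\wedge\kappa(v,Y),\qquad\Psi_h=\Law(Y_{[0,T]};T<\infty),\qquad d(h)=\P(T\ne|h|).
\]
Now let $h\sim\xi$, so that $Y\sim\P_\lambda$. Given $Y$, the times $T^\flat$ and $\kappa$ are independent, with survival functions $1-B$ and $y$. Thus $T$ has survival function $1-A$. This means that $T<\infty$ a.s.\ and
\begin{align}\label{eq:Psi}
\int\Psi_h\,\xi(dh)=\tilde\xi .
\end{align}
Let $\delta>0$. Where $1-B_{t-}\ge\delta$ we have $1-y_{t-}\le\Delta/\delta$, and the remaining times have $dB$-measure at most $\delta$. With $\delta=\sqrt\eps$ we obtain
\begin{align}\label{eq:d}
\xi(d)\le\eps+\E\int(1-y_{t-})\,dB_t\le\eps+2\sqrt\eps .
\end{align}

\textbf{Step 2: transferring a rule.} Fix a path $f$ and a rule $\beta$ from $e(f)$. Run the construction with $h\sim f\oplus\beta$, and suppose that $T<\infty$ a.s. We can realize it as $Y=f\oplus X$ and $h=f\oplus X_{[0,\tau_\beta]}$, on the canonical basis started at $e(f)$ and enlarged by $v,w$.

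The event $C=\{\kappa(v,Y)\ge|f|\}$ depends only on $v$ and $f$. Call its probability $c(f)$. On $C$, the time $T-|f|$ is a stopping time. If $c(f)>0$, the conditional law $\tilde\beta$ of $X_{[0,T-|f|]}$ given $C$ is therefore a rule from $e(f)$. If $c(f)=0$, put $\tilde\beta=\beta$. In both cases
\begin{align}\label{eq:dom}
c(f)\,f\oplus\tilde\beta\le\int\Psi_h\,(f\oplus\beta)(dh).
\end{align}
Put $d(f,\beta)=(f\oplus\beta)(d)$. The event $\{T=|h|\}$ is contained in $C$ and has probability $1-d(f,\beta)$. Both $\beta$ and $c(f)\tilde\beta$ dominate $\Law(X_{[0,\tau_\beta]};T=|h|)$. Hence
\begin{align}\label{eq:close}
1-c(f)\le d(f,\beta),\qquad\|c(f)\tilde\beta-\beta\|\le2\,d(f,\beta).
\end{align}

\textbf{Step 3: transferring the swap.} Let $\pi$ define the swap $\xi'$. Since $\old(\pi)\le\xi$, Step~2 applies to each pair $(f_i,\beta_i)$, for $\pi$-almost every tuple. Let $\tilde\pi$ be the image of $\prod_ic(f_i)\cdot\pi$ when every $\beta_i$ is replaced by $\tilde\beta_i$. By \eqref{eq:dom} and \eqref{eq:Psi}, $\old(\tilde\pi)\le\tilde\xi$. So $\tilde\pi$ defines a swap $\tilde\xi'$ of $\tilde\xi$.

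By \eqref{eq:close}, the measure $\prod_jc(f_j)\,\tilde\beta_i$ is within $2\sum_jd(f_j,\beta_j)$ of $\beta_i$. Consequently $\|\old(\tilde\pi)-\old(\pi)\|$ and $\|\new(\tilde\pi)-\new(\pi)\|$ are both at most $2n\old(\pi)(d)\le2n\,\xi(d)$. By \eqref{eq:d},
\[
\|\tilde\xi'-\xi'\|\le2\eps+4n(\eps+2\sqrt\eps).
\]
Taking $\tilde\xi=\xi_k$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:fill}}

\textbf{Step 1: construction.} Let $\K_k$ be the set of laws of $X_{[0,T]}$, where $T$ is a stopping time with
\[
T\le k,\qquad\Law(X_T;T<k)\le\mu .
\]
By right-continuity of $X$, these conditions are preserved under decreasing limits of $T$.

Below every element of $\K_k$ there is a $\preceq$-minimal one. To see this, choose a $\preceq$-decreasing sequence in $\K_k$ whose $(j+1)$st term has, up to $1/j$, the least mean length among the elements below the $j$th term. The quantile times decrease, and their limit gives a minimal element.

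We now define $\eta_k\in\K_k$ and its quantile time $\sigma_k$ by induction, starting from $\sigma_0=0$. The time that equals $\sigma_{k-1}$ on $\{\sigma_{k-1}<k-1\}$ and $k$ elsewhere defines an element of $\K_k$. Let $\eta_k$ be a minimal element of $\K_k$ below it. Then $\sigma_k\wedge(k-1)$ defines an element of $\K_{k-1}$ below $\eta_{k-1}$, and so it defines $\eta_{k-1}$ itself. Hence $\sigma_k\wedge(k-1)=\sigma_{k-1}$ a.s.

There is thus a stopping time $\sigma\le\infty$ with $\sigma\wedge k=\sigma_k$ for all $k$. The measures
\[
m_k=\mu-\Law(X_\sigma;\sigma<k)\ge0
\]
decrease to $m=\mu-\Law(X_\sigma;\sigma<\infty)$.

\textbf{Step 2: the unfilled part is avoided.} Apply Proposition~\ref{prop:dich} to $\eta_k$, to $(E,m_k)$, and to $W=\{(f,x)\in S^{\eta_k}\times E:e(f)=x\}$. Alternative (2) would give $\nu\ne0$ with $e(\nu)\le m_k$ and $\int f\oplus\eta_k^f\,\nu(df)\le\eta_k$. Pruning would then produce an element of $\K_k$ strictly below $\eta_k$.

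So alternative (1) holds. Together with Lemma~\ref{lem:evan}(1), it gives a Borel set $H_k$ that carries $m_k$ and that $X$ a.s.\ avoids on $[0,\sigma_k)$.

\textbf{Step 3: $\sigma$ is finite.} The set $H=\bigcap_kH_k$ carries $m$, and $X$ a.s.\ avoids it on $[0,\sigma)$. Let $\psi(x)$ be the $\P_x$-probability that $X$ visits $H$ at some time $t\ge0$. This function is universally measurable and equals $1$ on $H$.

Since $\mu$ has an embedding, the strong Markov property gives $\mu(\psi)\le\lambda(\psi)$. On the other hand, all visits to $H$ occur at or after $\sigma$. Therefore
\[
\lambda(\psi)=\E[\psi(X_\sigma);\sigma<\infty]=\mu(\psi)-\|m\| .
\]
It follows that $m=0$. So $\sigma$ is an embedding of $\mu$, and $\Law(X_\sigma;\sigma\ge k)=m_k$. This proves (1).

\textbf{Step 4: $\sigma_k$ is minimal.} Suppose that $(\nu,\beta)$ is a loop in $\eta_k$, and put $\Lambda(df,dh)=\nu(df)\beta_f(dh)$. Let $D_k=\inf\{t\ge0:X_t\in H_k\}$ and $w(x)=\E_x[\exp(-D_k)]$. For $\Lambda$-almost every $(f,h)$, the path $h$ avoids $H_k$ on $[0,|h|)$. The strong Markov property and the definition of a loop give
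\[
\int\exp(-|h|)\,w(e(h))\,d\Lambda=\int w(e(f))\,d\Lambda=\int w(e(h))\,d\Lambda .
\]
As $|h|>0$, we get $w(e(h))=0$ almost everywhere.

By (1), on $\{\sigma_k=k\}$ the process visits $H_k$ at or after time $k$. So $w(X_k)>0$ a.s.\ on this event. Hence $\nu\oplus\beta$ is carried by paths of length less than $k$. Pruning the loop then leaves $\Law(X_T;T<k)$ unchanged, and it gives an element of $\K_k$ strictly below $\eta_k$. This contradiction proves (2).\qed

\subsection{Proof of Proposition~\ref{prop:complete}}

Draw $f\sim\zeta$. Given $f$, draw paths $(h_j)_{k\le j\le\infty}$ from the conditional law of $(X_{[\sigma_k,\sigma_j]})_{k\le j\le\infty}$ given $X_{\sigma_k}=e(f)$, where $\sigma_\infty=\sigma$. Let $\zeta_j$ be the law of $f\oplus h_j$, and put $\zeta'=\zeta_\infty$.

By Lemma~\ref{lem:piece} and \eqref{eq:glue}, $\zeta_j\in\RST(\lambda,\mu_j)$ and $\zeta'\in\RST(\lambda,\mu)$. The path $h_\infty$ has positive length with probability $\P(\sigma>k)$, which gives the bound on $\|\zeta'-\zeta\|$. It remains to show that $\zeta'$ is minimal.

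For every additive functional $a$ and every finite $j\ge k$,
\[
\zeta_j(a)=\eta_k(a)+\E[a(X_{[\sigma_k,\sigma_j]})]=\eta_j(a).
\]
In the same way $\zeta'(a)=\eta(a)$. The Green measure of $\eta_j$ is finite, so $\zeta_j$ is a minimal embedding of $\mu_j$ by Corollary~\ref{cor:least}(2). Taking $a=a_{H_j}$ shows that $f\oplus h_j$ a.s.\ avoids $H_j$ strictly before its end. By Proposition~\ref{prop:fill}(1), a.s.\ either $h_\infty=h_j$ or $e(h_\infty)\in H_j$. We record two consequences:
\begin{itemize}
\item[(i)] $\zeta'$-almost every path that visits $H_j$ strictly before its end also ends in $H_j$;
\item[(ii)] $\zeta'|_{\{e\notin H_j\}}\le\zeta_j$.
\end{itemize}

Suppose that $(\nu,\beta)$ is a loop in $\zeta'$, and put $\Lambda(dg,dh)=\nu(dg)\beta_g(dh)$. By (i), $e(g)\in H_j$ implies $e(h)\in H_j$, $\Lambda$-almost everywhere. But $e(g)$ and $e(h)$ have the same law under $\Lambda$. So the two events coincide almost everywhere.

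Let $\nu_j=\nu|_{\{e\notin H_j\}}$. It follows that $e(\nu_j\oplus\beta)=e(\nu_j)$, and by (ii) that $\nu_j\oplus\beta\le\zeta_j$. Since $\zeta_j$ contains no loop, $\nu_j=0$.

Thus $e(\nu)$ is carried by $H'=\bigcap_{j\ge k}H_j$. As $\nu\neq0$ and the rules $\beta_g$ are positive, $\zeta'(a_{H'})=\infty$. However, $\zeta'(a_{H'})=\eta(a_{H'})=0$ by Proposition~\ref{prop:fill}(1). So $\zeta'$ contains no loop.\qed

\section{The monotonicity principle}\label{sec:mp}

We first show that an embedding which no single swap improves is carried by a cyclically monotone set.

\begin{theorem}\label{thm:cyclic}
Let $\xi\in\RST(\lambda)$ satisfy $\xi(|\gamma|)<\infty$. Suppose that
\begin{align}\label{eq:swapopt}
\xi'(\gamma^-)<\infty\quad\text{and}\quad\xi'(\gamma)\ge\xi(\gamma)\qquad\text{for every swap $\xi'$ of $\xi$}.
\end{align}
Then there is a Borel set $\Gamma$ with $\xi(\Gamma)=1$ and $\Gamma^<\subseteq S^\xi$ that has the following property. Let $f_1,\dots,f_n$ have a common endpoint, where $n\ge2$. For each $i$, suppose that either $f_i\in\Gamma^<$ and $\beta_i=\xi^{f_i}$, or $f_i\in\Gamma$ and $\beta_i$ is trivial. Then, with $f_{n+1}=f_1$,
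\begin{align}\label{eq:cyclic}
\sum_{i=1}^n\int\gamma(f_i\oplus h)\,\beta_i(dh)\ \le\ \sum_{i=1}^n\int\gamma(f_{i+1}\oplus h)\,\beta_i(dh).
\end{align}
The integrands on the left are integrable, and those on the right have integrable negative parts.
\end{theorem}

\begin{proof}
Let $S_0=\{f\in S^\xi:(f\oplus\xi^f)(|\gamma|)<\infty\}$. Its complement is $\xi$-evanescent by Lemma~\ref{lem:evan}.

Fix $n$ and $I\subseteq\{1,\dots,n\}$. Consider the tuples $(f_1,\dots,f_n)$ with a common endpoint and with $f_i\in S_0$ for $i\in I$. Let $\beta_i=\xi^{f_i}$ for $i\in I$, and let $\beta_i$ be trivial otherwise. Let $W$ be the Borel set of those tuples for which a negative part on the right of \eqref{eq:cyclic} is not integrable, or for which the inequality fails. We apply Proposition~\ref{prop:dich} with $(\Ys,m)=(S,\xi)$, the coordinates in $I$ being those in $S^\xi$.

Suppose that alternative (2) holds. Divide the measure it provides by $n$, attach the rules $\beta_i$, and call the result $\pi$. Then $\old(\pi)\le\xi$, so $\pi$ defines a swap $\xi'$. By \eqref{eq:swapopt}, $\new(\pi)(\gamma^-)<\infty$. The negative parts are therefore integrable for $\pi$-almost every tuple, and so \eqref{eq:cyclic} fails for almost every tuple. Integration gives $\new(\pi)(\gamma)<\old(\pi)(\gamma)$, and the right side is finite. Thus $\xi'(\gamma)<\xi(\gamma)$, contrary to \eqref{eq:swapopt}.

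So alternative (1) holds for each of the countably many pairs $(n,I)$. Let $N$ be the union of the null sets, and let $F$ be the union of the evanescent sets and $S\setminus S_0$. Almost every path under $\xi$ lies outside $N$ and has no strict initial segment in $F$. Any Borel set $\Gamma$ of full measure consisting of such paths is as required.
\end{proof}

\begin{lemma}\label{lem:usc}
Assume \textup{(A)}. If $\xi_k\to\xi$ in $\overline\M$, then $\limsup_k\xi_k(\gamma)\le\xi(\gamma)<\infty$. In particular, $\xi(\gamma)\ge P_\gamma$ for all $\xi\in\overline\M$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\gamma^+$ is uniformly integrable over $\overline\M$. Hence $\xi_k(\gamma\vee(-M))\to\xi(\gamma\vee(-M))$ for every $M>0$. Let $M\to\infty$. For the last claim, choose $\xi_k\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\in\M$ be the law of $X_{[0,\tau]}$. Since the problem is well posed, $\xi(\gamma)=P_\gamma$ is finite. Let $\xi'$ be a swap of $\xi$.

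Under (B), $\xi'\in\M$ by Corollary~\ref{cor:least}, and \eqref{eq:swapopt} follows from well-posedness and optimality. Under (A), $\xi'\in\overline\M$ by Theorem~\ref{thm:dense}, and \eqref{eq:swapopt} follows from Lemma~\ref{lem:usc}. So Theorem~\ref{thm:cyclic} provides a set $\Gamma$.

Suppose that $(f,g)\in\Gamma^<\times\Gamma$ is a stop-go pair, with endpoint $x$. By Blumenthal's law, $\P_x(\tau^f(u,\cdot)>0)$ is $0$ or $1$ for each $u$. The rule $\xi^f$ is the average, over those $u$ for which it is $1$, of the laws of $X_{[0,\sigma]}$ with $\sigma=\tau^f(u,\cdot)$. By the integrability statements in Theorem~\ref{thm:cyclic}, almost all of these $\sigma$ are admissible in Definition~\ref{def:SG}. Averaging \eqref{eq:SG} over $u$ contradicts \eqref{eq:cyclic} for $(f_1,f_2)=(f,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\xi\in\M$ be the law of $X_{[0,\tau]}$. Every measure obtained from $\xi$ by finitely many stop-go swaps lies in $\overline\M$, by Theorem~\ref{thm:dense}. Its cost is at least $P_\gamma$ by Lemma~\ref{lem:usc}.

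Conversely, let $\eta\in\M$. Theorem~\ref{thm:connect} gives such measures $\xi_k$ with $\xi_k\to\eta$, and Lemma~\ref{lem:usc} gives $\inf_k\xi_k(\gamma)\le\eta(\gamma)$. Now take the infimum over $\eta$.
\end{proof}

\begin{remark}\label{rem:compare}
If $\E[\tau]<\infty$, we can replace $|\gamma|$ by $f\mapsto|\gamma(f)|+|f|$ in the definition of $S_0$. The proof then needs \eqref{eq:SG} only for $\sigma$ with finite mean. This recovers \cite[Theorem~1.3]{BCH} with the stop-go pairs defined there.

Theorem~\ref{thm:cyclic} also applies, for any well-posed cost, to optimizers over any class of embeddings that is stable under swaps. One example is the class of all embeddings, which covers case (2) of \cite[Assumption~7.1]{BCH}. In case (1) of that assumption, (B) holds whenever the functional used there has the form $\int_0^tv(X_s)\,ds$ with $v>0$.
\end{remark}

\section{Two counterexamples}\label{sec:counter}

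\subsection{An optimizer with no monotone support}

We prove Theorem~\ref{thm:sharp}. Let $E=\{0,1,2,\dots,\infty\}$ be the one-point compactification of the nonnegative integers. The chain jumps at rate one. From $0$ it jumps to the \emph{leaf} $x\in\{1,2,\dots\}$ with probability $p(x)=1/(x(x+1))$, and from every other state it jumps to $0$. This is a Feller process. A leaf drawn from $p$ is at least $n$ with probability $1/n$. The jump matrix $Q$ has the invariant measure $m=\delta_0+p$.

Let $\lambda=\frac12(\delta_0+\delta_\infty)$. Write $J$ for the first jump time, $R$ for the first return time to $0$, and $Y_1,Y_2,\dots$ for the successive leaves visited. Define $\tau$ as follows:
\begin{itemize}
\item if $X_0=\infty$, stop at $J$;
\item if $X_0=0$ and $J\le1$, stop at $R$;
\item if $X_0=0$ and $J>1$, stop on arrival at the first leaf $Y_i$ with $Y_i>i$.
\end{itemize}
In the third case the path survives $j$ leaves with probability $1/(j+1)$, so $\tau$ is finite. Let $\xi$ be the law of $X_{[0,\tau]}$, and put $\mu=e(\xi)$. Let $f_0$ be the constant path at $0$ of length $1$.

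\textbf{Step 1: $\tau$ is minimal.} Suppose that $(\nu,\beta)$ is a loop in $\xi$. Since $\tau$ is determined by the stopped path, $\nu$ is carried by paths that $\tau$ has not yet stopped, and $\beta_f$ is the law of their continuation up to $\tau$. As $e(\nu)\le\mu$ and $\mu(\{\infty\})=0$, these paths start at $0$. They are of the following types:
\begin{itemize}
\item[(b)] $J\le1$, and the path is still at its first leaf;
\item[(c$_j$)] the path is constant or extends $f_0$, and it has visited $j\ge0$ leaves.
\end{itemize}
Fix $n\ge1$. In a loop, the mass moved from $\{x<n\}$ to $\{x\ge n\}$ equals the mass moved in the opposite direction.

A path of type (c$_j$) ends at a state $x\le j$. If $x\ge n$, then $\tau$ stops it at a leaf larger than $j\ge n$. So only type (b) moves mass downwards, and this mass is at most $\P_0(Y_1\ge n)=1/n$. For $n>j$, a path of type (c$_j$) is moved upwards with probability at least
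\[
\exp(-1)\sum_{i=j+1}^{n-1}\frac{j+1}{i}\cdot\frac1n ,
\]
which is of order $(\log n)/n$. Letting $n\to\infty$ shows that $\nu$ does not charge any type (c$_j$). But paths of type (b) are all moved from a leaf to $0$, so they cannot form a loop.

\textbf{Step 2: the cost.} Put $\gamma(f_0)=-1$. Put
\[
\gamma(h)=|h|+8/m(e(h))
\]
if $h$ starts at $0$, ends at a finite state, does not have $f_0$ as an initial segment, and is not a path stopped by $\tau$. Put $\gamma=0$ on all other paths. Then $\xi(\gamma)=0$, and the problem is well posed.

For every path $g$ from $\infty$ to $0$, the pair $(f_0,g)$ is a stop-go pair, since \eqref{eq:SG} reads $0>-1$. If $\xi(\Gamma)=1$, then $f_0\in\Gamma^<$ and $\Gamma$ contains such a path $g$. So $\Gamma$ is not $\gamma$-monotone.

\textbf{Step 3: $\tau$ is optimal.} Let $\eta\in\RST(\lambda,\mu)$ have negative cost. We show that $\eta$ is not minimal. Let $\eta_0$ be $\eta$ conditioned on starting at $0$, and represent it by a stopping time $T$. Then $\eps=\eta_0(\{f_0\})>0$ and $\eta_0(\gamma^+)<1$.

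Put $T'=1$ on $\{J>1,\ T\ge1\}$, and $T'=T$ elsewhere. Let $\eta'$ be the law of $X_{[0,T']}$, and $\mu'=e(\eta')$. Since $\frac\eps2\eta'\le\eta$, it suffices to show that $\eta'$ contains a loop.

We have $\E[T']\le1+\E_0[R]+\eta_0(\gamma^+)<\infty$. Let $G(x)$ be the expected number of jumps out of $x$ up to time $T'$. Then $G$ is summable, and counting arrivals and departures gives
\begin{align}\label{eq:balance}
\mu'+G=\delta_0+GQ .
\end{align}
For a leaf $x$, the event $C_x=\{J\le1,\ X_J=x\}$ has probability greater than $p(x)/2$. From $\eta_0(\gamma^+)<1$ and the definition of $\gamma$ we get
\[
\P(C_x,\ T<J)=p(x)\,\P(T<J\le1)\le\frac{p(x)}8,\qquad\P(C_x,\ J\le T<R)\le\frac{p(x)}8 .
\]
Hence $\P(C_x,\ T'\ge R)\ge p(x)/4$, and so $G\ge m/4$.

Since $mQ=m$, the measure $G'=G-m/4\ge0$ also satisfies \eqref{eq:balance}. Start the chain at $0$. On each arrival at a state $x$, including time $0$, stop with probability $\mu'(x)/(\mu'(x)+G'(x))$, and otherwise wait for the next jump. By induction on the number of jumps and \eqref{eq:balance}, the expected number of arrivals at $x$ is at most $\mu'(x)+G'(x)$. So this rule makes at most $\|G'\|$ jumps on average, and in particular it stops a.s. Its terminal law is at most $\mu'$, and hence equal to $\mu'$.

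The number of jumps is an additive functional, and $\|G'\|<\|G\|$. By Corollary~\ref{cor:least}(1), $\eta'$ is not minimal, so it contains a loop. This proves Theorem~\ref{thm:sharp}.\qed

\medskip

In this example a stop-go swap along the pairs $(f_0,g)$ has negative cost, so it is not minimal. Thus the closure in Theorem~\ref{thm:dense} cannot be omitted.

\subsection{One cycle is not enough}\label{sec:onecycle}

Let $X_t=X_0+t$ on $\R$, so that a stopped path is an interval. Let $\lambda$ be uniform on $\{0,1,3\}$ and $\mu$ uniform on $\{2,4,5\}$. All embeddings have the same finite mean, so all are minimal. Let $\xi$ be uniform on
\[
\Gamma=\{[0,2],\,[1,4],\,[3,5]\}.
\]
Put $\gamma=0$ on $\Gamma$, put $\gamma=-1$ on $[0,5]$, $[1,2]$ and $[3,4]$, and put $\gamma=2$ elsewhere. The three intervals of cost $-1$ form an embedding of $\mu$, so $\xi$ is not optimal.

No point lies in all three intervals of $\Gamma$. Apart from intervals of $\Gamma$, a cyclic exchange at a common point therefore produces either equally many copies of $[0,4]$ and $[1,2]$, or equally many copies of $[1,5]$ and $[3,4]$. Each such pair has total cost $1$, so $\Gamma$ satisfies \eqref{eq:cyclic} for every $n$.

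Two successive stop-go swaps, at the points $2$ and $4$, lead from $\xi$ to the better embedding. The first of them raises the cost. The sequences of swaps in Theorem~\ref{thm:converse} are therefore needed.

\end{document}
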